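\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[A semilinear wave equation with a rough metric]{Boundary measurements for a semilinear wave equation determine a rough static Lorentzian metric}
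\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\Box_g u+aF(u)=0$ on a static Lorentzian manifold with timelike boundary, where $F(u)=|u|^{p-1}u$ near $0$ and $p>2$ is not an integer. We prove that sources on any open piece of the boundary, recorded for all time by one scalar receiver, determine the manifold, $g$ and $a$ up to a bi-Lipschitz change of variables. The optical metric is assumed to be piecewise continuous, or uniformly close to such a metric. The lapse, the coefficient $a$ and the competing metric need only be bounded and measurable. At this regularity there is no geodesic flow and unique continuation fails. We use the poles of the nonlinear response to construct an algebra of functions invariant under the heat flow, and then show that this algebra separates points.
\end{abstract}

\maketitle

\section{Introduction}

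Let $N$ be a compact connected smooth manifold of dimension $n\geq2$ with nonempty boundary, and equip $M=\R\times N$ with the static Lorentzian metric
\[
  g=-\alpha(x)\,\dd t^2+\kappa(x).
\]
Here $\alpha>0$ is measurable with $\alpha,\alpha^{-1}\in L^\infty(N)$, and $\kappa$ is a measurable Riemannian metric, uniformly comparable to a smooth one. We call $h=\alpha^{-1}\kappa$ the \emph{optical metric}. Fix a nonempty open set $\Gamma\subset\pa N$, and consider
\begin{equation}\label{EqMain}
\begin{alignedat}{2}
  \Box_g u+a(x)F(u)&=0&\quad&\text{on }M,\\
  \pa_\nu u\,\dd S_g&=f&&\text{on }\pa M,\\
  u&=0&&\text{for }t<0.
\end{alignedat}
\end{equation}
The source $f$ is a smooth real density with compact support in $(0,\infty)\times\Gamma$. The coefficient $a\in L^\infty(N)$ is real and nonzero almost everywhere; it may change sign. The function $F\colon\R\to\R$ is globally Lipschitz, and
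\[
  F(u)=|u|^{p-1}u\quad\text{for }|u|\leq1,
\]
with $p>1$. Only small sources will be used, and for $n\leq3$ one may take $F(u)=|u|^{p-1}u$ for all $u$; see Remark~\ref{RmkPower}. The weak form of \eqref{EqMain} is given in \S\ref{SsDirect}.

A \emph{receiver} is a bounded real density $m$ on $\pa N$ with integral $1$. It records the signal
\[
  \cN_{g,a,m}f(t)=\int_{\pa N}u(t,\cdot)\,m,\qquad t>0.
\]
If $m$ is supported in $\Gamma$, this is one scalar component of the Neumann-to-Dirichlet map on $\Gamma$. We ask whether $\cN_{g,a,m}$ determines $N$, $g$ and $a$.

For the linear equation and the full boundary map this is Gel'fand's problem. It was solved for smooth metrics by the boundary control method \cite{Bel,BK} together with Tataru's unique continuation theorem \cite{Tat}. The result was extended to metrics in the Zygmund class $C^2_*$ in \cite{AKKLT}, and to piecewise smooth metrics in \cite{KK}. Honda and Lu \cite{HL} recently treated Lipschitz metrics, with interior data and a synthetic lower Ricci bound. The method cannot go below Lipschitz regularity when $n\geq3$, because unique continuation fails for H\"older coefficients \cite{Pli,Mil,Man}. Roughness can also destroy uniqueness itself. Calder\'on's problem has a positive answer for bounded measurable conductivities in the plane \cite{AP}, and for smooth metrics in higher dimensions \cite{OA1}, but a negative one for bounded measurable conductivities in $\R^3$ \cite{OA2}.

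Kurylev, Lassas and Uhlmann \cite{KLU} discovered that a nonlinearity can take the place of unique continuation. Hintz, Uhlmann and Zhai \cite{HUZ} used this to recover a smooth time-dependent metric and the coefficient $a$ from the Dirichlet-to-Neumann map of $\Box_gu+au^4=0$, assuming a null-convex boundary and no conjugate points. Scalar receivers appear in \cite{LLPT,Tzou}. Non-integer powers were studied in \cite{LLST} for elliptic equations, and in \cite{AT} for the Euclidean wave equation with a rough coefficient $a$. The results on nonlinear waves that recover a metric rely on waves concentrated near null geodesics, and hence on smoothness of $g$. They overcome one of the two classical obstructions to unique continuation, namely time dependence. The present paper deals with the other one, roughness. To our knowledge, no uniqueness theorem was available for general continuous anisotropic metrics in dimension $n\geq3$, for either linear or nonlinear waves.

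We compare $(N,g,a,m)$ with a second system $(\wt N,\wt g,\wt a,\wt m)$ of the same kind and with the same $F$. The set $\Gamma$ is identified with an open subset of $\pa\wt N$ by a diffeomorphism. Maps $N\to\wt N$ are extended to spacetime by the identity in $t$. The natural invariance is the following.

\begin{lemma}\label{LemmaGauge}
Suppose that $\Psi\colon N\to\wt N$ is a bi-Lipschitz homeomorphism with
\begin{equation}\label{EqGauge}
  \Psi|_\Gamma=\mathrm{Id},\qquad \Psi^*\wt g=g,\qquad \Psi^*\wt a=a,\qquad \Psi_*m=\wt m,
\end{equation}
the two middle identities holding almost everywhere. Then $\cN_{g,a,m}=\cN_{\wt g,\wt a,\wt m}$.
\end{lemma}

\begin{proof}
Pullback by $\Psi$ preserves $H^1$, and by change of variables it preserves each term of the weak equation \eqref{EqWeak}. Hence it maps solutions to solutions with the same source and the same signal.
\end{proof}

A metric $h_0$ on $N$ is \emph{piecewise continuous} if $N$ has a smooth triangulation such that $h_0$ extends from each open $n$-simplex to a continuous Riemannian metric on the closed simplex. Our main result is the converse of Lemma~\ref{LemmaGauge}.

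\begin{theorem}\label{ThmMain}
Let $p>1$ be such that neither $p$ nor $1/(p-1)$ is an integer; for example, let $p>2$ be any non-integer. There is $\eta_n>0$, depending only on $n$, with the following property. Assume one of these conditions on the first system:
\begin{enumerate}
\item[(i)] there is a piecewise continuous metric $h_0$ such that, almost everywhere on $N$,
\[
  (1-\eta_n)|v|_{h_0}\leq|v|_h\leq(1+\eta_n)|v|_{h_0}\quad\text{for all tangent vectors }v;
\]
\item[(ii)] $n=2$.
\end{enumerate}
If $\cN_{g,a,m}=\cN_{\wt g,\wt a,\wt m}$, then there is a bi-Lipschitz homeomorphism $\Psi\colon N\to\wt N$ satisfying \eqref{EqGauge}.
\end{theorem}

Condition (i) holds for every continuous optical metric, and for metrics with jumps across the faces of any smooth triangulation. It also allows discontinuities of small relative size on an arbitrary set. The functions $\alpha$ and $a$ and the whole second system are merely bounded and measurable. The topology of $N$, the interfaces and the position of the receiver are not known in advance.

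\begin{remark}
The nonlinearity is essential, even for smooth metrics. Take $N=[0,1]_x\times\mathbb T^2_y$, $\alpha=1$ and $\kappa=\dd x^2+e^{2\varphi(x)}\dd y_1^2+e^{-2\varphi(x)}\dd y_2^2$, with $\varphi\in C_c^\infty(0,1)$. Let $m$ be the uniform density on $\{x=0\}$. If $a=0$, then the average of $u$ in $y$ solves the one-dimensional wave equation, so the signal does not depend on $\varphi$.
\end{remark}

\begin{remark}
Theorem~\ref{ThmMain} does not contain the theorem of \cite{HUZ}. Our metric is static, the observation time is infinite, and integer powers are excluded. For arbitrary bounded measurable $h$ and $n\geq3$ we prove less than uniqueness: the two systems have a common quotient (Proposition~\ref{PropQuotient}). We do not know whether this quotient can be nontrivial.
\end{remark}

Some ideas in the proof have precedents. We use the higher order linearization of \cite{KLU}, but around a positive, exponentially growing wave. That a non-integer power encodes all moments is familiar from Rudin's equimeasurability theorem \cite{Rud}. We split sums over trees at their poles, as in the factorization of tree amplitudes in quantum field theory. The link between algebras invariant under the Laplacian and submetries is known in the smooth setting \cite{LR,MR}; see also \cite{GKMS}. Lemma~\ref{LemmaBall} below is a metric analogue of Newman's theorem \cite{New}.

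The paper is organized as follows. Section~\ref{SExp} treats the direct problem and constructs the exponentially growing solutions. In Section~\ref{SAlg} we obtain from their interactions an algebra of functions shared by the two systems. Section~\ref{SQuot} turns this algebra into a common quotient and identifies it along $\Gamma$. In Section~\ref{SInt} we prove that both quotient maps are injective, which gives Theorem~\ref{ThmMain}.

\section{Exponentially growing solutions}\label{SExp}

Put
\begin{equation}\label{EqMu}
  \mu=\alpha^{(n-1)/2}\,\dd V_h,\qquad b=\alpha a,\qquad \cE(u,v)=\int_N\langle\dd u,\dd v\rangle_h\,\dd\mu.
\end{equation}
Let $L\geq0$ be the self-adjoint operator on $L^2(N,\mu)$ defined by the form $\cE$ on $H^1(N)$. Then $\alpha\Box_g=-\pa_t^2-L$. Let $\cD$ be the space of smooth real densities with compact support in $\Gamma$.

\subsection{The linear operator}

The spectrum of $L$ is discrete, and its kernel consists of the constants. We write the eigenvalues as $\omega^2$ with $\omega\geq0$, and the spectral projections as $\Pi_\omega$. Set
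\[
  R(\lambda)=(L+\lambda^2)^{-1},\qquad \Sigma=\{\pm\ii\omega\}\subset\ii\R.
\]
The resolvent also acts on bounded densities on $\pa N$, viewed as functionals on $H^1(N)$. We need the following standard facts.

\begin{lemma}\label{LemmaLin}
\begin{enumerate}
\item For $s>0$, the operator $e^{-sL}$ is a contraction on $L^\infty$ and is bounded from $L^2$ to $C(N)$. If $\phi\in C(N)$, then $e^{-sL}\phi\to\phi$ uniformly as $s\to0$.
\item As an operator from $L^\infty(N)$, or from bounded densities on $\pa N$, to $C(N)$, the resolvent $R(\lambda)$ is meromorphic in $\lambda\in\C$ with poles in $\Sigma$. Moreover $(\lambda^2+\omega^2)R(\lambda)\to\Pi_\omega$ as $\lambda\to\ii\omega$, and $\|R(\lambda)\|_{L^\infty\to L^\infty}\leq\lambda^{-2}$ for $\lambda>0$.
\item If $\lambda>0$ and $f\in\cD$ is nonnegative and nonzero, then $R(\lambda)f>0$ on $N$, and $R(\lambda)f$ attains its maximum only on $\supp f$.
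\end{enumerate}
\end{lemma}

\begin{proof}
The De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT} and the Gaussian upper bound \cite{Aro} hold up to $\pa N$, by even reflection; see also \cite{Nit}. Together with the Markov property they give (1). They also show that $R(1)$ maps the two spaces in (2) into a H\"older space. Then (2) follows from the analytic Fredholm theorem and $R(\lambda)=(1+(\lambda^2-1)R(1))^{-1}R(1)$.

In (3), the function $v=R(\lambda)f\geq0$ is a nonzero supersolution, so it is positive by the weak Harnack inequality. Away from $\supp f$ we have $L(\max v-v)=\lambda^2v>0$. The same inequality shows that $\max v-v$ cannot vanish there.
\end{proof}

From now on we work on the disjoint union $X=N\sqcup\wt N$. The symbols $L,R,\Pi_\omega,b,\mu$ also denote the corresponding objects on $X$, and $\Sigma$ contains the poles of both systems. A source $f\in\cD$ acts on both copies of $\Gamma$. We put
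\[
  \ell(v)=\int_{\pa N}v\,m-\int_{\pa\wt N}v\,\wt m,
\]
so the data agree precisely when $\ell(u(t))=0$ for all sources and all $t$. By the symmetry of $R(\lambda)$, the functional $\phi\mapsto\ell(R(\lambda)\phi)$ is weak-$*$ continuous on $L^\infty(X)$ for $\lambda\notin\Sigma$.

\subsection{The direct problem}\label{SsDirect}

A solution of \eqref{EqMain} is a function $u\in C(\R;H^1)\cap C^1(\R;L^2)$, vanishing for $t<0$, such that for all $\phi\in H^1(N)$,
\begin{equation}\label{EqWeak}
  \frac{\dd^2}{\dd t^2}\int_Nu\phi\,\dd\mu+\cE(u,\phi)=\int_NbF(u)\phi\,\dd\mu+\int_{\pa N}\phi\,f(t).
\end{equation}
Applying Duhamel's formula to $u-R(1)f$, we can rewrite this as
\begin{equation}\label{EqDuhamel}
  u=R(1)f+G\bigl(R(1)(f-\pa_t^2f)+bF(u)\bigr),
\end{equation}
where
\[
  GH(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt L)}{\sqrt L}H(s)\,\dd s.
\]
Since the equation is invariant under time translations, it suffices to solve \eqref{EqDuhamel} for $t\leq0$, allowing sources that begin arbitrarily early. Define
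\[
  \|u\|_\gamma=\sup_{t\leq0}e^{-\gamma t}\|u(t)\|_{L^2},\qquad
  \|f\|_{\gamma,k}=\sum_{l\leq k}\sup_{t\leq0}e^{-\gamma t}\|\pa_t^lf(t)\|_{L^\infty}.
\]
We have $\|GH\|_\gamma\leq\gamma^{-2}\|H\|_\gamma$. Fix $\gamma\geq1$ with $\gamma^2>2\|b\|_{L^\infty(X)}\Lip(F)$. By the contraction principle, \eqref{EqDuhamel} has a unique solution with $\|u\|_\gamma<\infty$ whenever $\|f\|_{\gamma,2}<\infty$. The solution is causal, and it vanishes as long as $f$ does. By the energy estimate for $G$, two solutions satisfy
\begin{equation}\label{EqLip}
  \sup_{t\leq0}e^{-\gamma t}\bigl(\|(u-u')(t)\|_{H^1}+\|\pa_t(u-u')(t)\|_{L^2}\bigr)\leq C\|f-f'\|_{\gamma,2}.
\end{equation}

Now let $f$ be a finite sum of terms $e^{\lambda_it}f_i$ with $\lambda_i>\gamma$ and $f_i\in\cD$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\chi(t+s)f\to f$ in $\|\cdot\|_{\gamma,2}$ as $s\to\infty$. On $t\leq0$, each $\chi(t+s)f$ is a time translate of an admissible source. Hence, by \eqref{EqLip}, equality of the data implies
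\begin{equation}\label{EqAncient}
  \ell(u(0))=0
\end{equation}
for the solution with source $f$.

\begin{remark}\label{RmkPower}
Let $n\leq3$. Applying \eqref{EqLip} to time translates of $u$ gives $\|\pa_t^2u\|_\gamma\leq C\|f\|_{\gamma,3}$. Since $u=R(1)(f+u-\pa_t^2u+bF(u))$ and $R(1)$ maps $L^2$ to $L^\infty$, we get $|u|\leq C\|f\|_{\gamma,3}$. The sources used below, and their cutoffs, can be taken uniformly small in this norm. So the values of $F$ outside $[-1,1]$ play no role.
\end{remark}

\subsection{Expansion around a positive wave}

Fix $\lambda_0>\gamma$ and a nonnegative, nonzero $f_0\in\cD$. Put
\[
  \psi=R(\lambda_0)f_0,\qquad \beta=b\psi^{p-1},\qquad \delta=(p-1)\lambda_0.
\]
The function $\psi$ is continuous and strictly positive on $X$, and $\beta\neq0$ almost everywhere.

Let $I$ be a finite set, and choose $f_i\in\cD$ and $\sigma_i>0$ for $i\in I$. For $j\geq0$ and a multi-index $k\in\mathbb N_0^I$, set
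\[
  \lambda_{j,k}=\lambda_0+j\delta+k\cdot\sigma,\qquad W_i=\psi^{-1}R(\lambda_0+\sigma_i)f_i.
\]
Define a power series $w=\sum w_{j,k}\tau^jy^k$, with coefficients in $C(X)$, by $w|_{\tau=0}=\sum_iW_iy_i$ and
\begin{equation}\label{EqRec}
\begin{split}
  w_{j,k}&=\psi^{-1}R(\lambda_{j,k})(\psi\beta Z_{j,k}),\qquad j\geq1,\\
  Z_{j,k}&=\text{the coefficient of $\tau^{j-1}y^k$ in }(1+w)^p.
\end{split}
\end{equation}
This is a recursion in $j$.

\begin{lemma}\label{LemmaSeries}
If the data agree, then $\ell(\psi w_{j,k})=0$ for all $j,k$.
\end{lemma}

\begin{proof}
Consider the Banach algebra of series with norm $\sum\|w_{j,k}\|_\infty r^{j+|k|}$. We have $\|R(\lambda_{j,k})\|_{L^\infty\to L^\infty}\leq\lambda_0^{-2}$. So for small $r$, the recursion is the fixed point equation of a contraction on the ball of radius $1/2$. Thus $w$ converges absolutely and $|w|\leq1/2$ for $|\tau|,|y_i|\leq r$.

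For small $\eps>0$ and small real $z_i$, put
\[
  u=\eps e^{\lambda_0t}\psi(1+w),\qquad \tau=\eps^{p-1}e^{\delta t},\qquad y_i=z_ie^{\sigma_it},\qquad t\leq0.
\]
Then $0<u\leq1$, so $bF(u)=\eps e^{\lambda_0t}\tau\psi\beta(1+w)^p$. Since $G(e^{\lambda t}\phi)=e^{\lambda t}R(\lambda)\phi$, the function $u$ solves \eqref{EqDuhamel} with
\[
  f=\eps e^{\lambda_0t}\Bigl(f_0+\sum_iz_ie^{\sigma_it}f_i\Bigr).
\]
Now $\eps^{-1}\ell(u(0))$ is a convergent power series in $\eps^{p-1}$ and $z$. By \eqref{EqAncient} all its coefficients vanish.
\end{proof}

We only need multi-indices with entries $0$ and $1$, which we identify with subsets $S\subset I$. Write $\sigma_S=\sum_{i\in S}\sigma_i$, so that $\lambda_{j,S}=\lambda_0+j\delta+\sigma_S$.

Unfolding \eqref{EqRec} expresses $Z_{j,S}$ as a finite sum over rooted trees with $j$ interaction vertices and with external legs labelled by $S$. The leg $i$ contributes $W_i$. A vertex with $l$ inputs multiplies them, with the weight
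\[
  (p)_l=p(p-1)\cdots(p-l+1)
\]
divided by a symmetry factor; here $l=0$ is allowed and $(p)_0=1$. Each vertex other than the root then applies the operator $\psi^{-1}R(\lambda_{j',S'})\psi\beta$. Here $j'$ is the number of vertices, and $S'$ the set of legs, in the subtree ending at that vertex. We call $(j',S')$ its \emph{label}. In a given tree, a label with $S'\neq\emptyset$ occurs at most once, because nested subtrees have different $j'$ and disjoint subtrees have disjoint $S'$. Note also that $(p)_l\neq0$ for all $l$, since $p$ is not an integer.

Call $\sigma\in\C^S$ \emph{regular} for $(j,S)$ if $\lambda_{j',S'}\notin\Sigma$ for all $0\leq j'<j$ and $S'\subset S$. The function $Z_{j,S}$ is holomorphic on the set of regular points, with values in $C(X)$. The complement of a locally finite union of complex hyperplanes is connected. So Lemma~\ref{LemmaSeries} gives, by analytic continuation,
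\begin{align}
  \ell(R(\lambda)f)&=0&&\text{for }f\in\cD,\ \lambda\notin\Sigma,\label{EqLinId}\\
  \ell\bigl(R(\lambda_{j,S})(\psi\beta Z_{j,S})\bigr)&=0&&\text{for regular $\sigma$ with }\lambda_{j,S}\notin\Sigma.\label{EqTreeId}
\end{align}

\section{Nonlinear interactions and an invariant algebra}\label{SAlg}

In this section and the next, both metrics are arbitrary bounded measurable ones, $p$ is as in Theorem~\ref{ThmMain}, and the data agree. We will prove:

\begin{prop}\label{PropAlg}
There is a weak-$*$ closed real subalgebra $\cA\subset L^\infty(X)$ with these properties:
\begin{enumerate}
\item $\cA$ contains $1$, $b$, and $R(1)f$ for all $f\in\cD$;
\item $e^{-sL}\cA\subset\cA$ for all $s>0$;
\item $\int_N\phi\,\dd\mu=\int_{\wt N}\phi\,\dd\wt\mu$ for all $\phi\in\cA$, and $\ell(\phi)=0$ for all continuous $\phi\in\cA$.
\end{enumerate}
\end{prop}

The identity \eqref{EqTreeId} concerns a sum over all trees, and it ties the frequencies of the waves to each other. We remove these restrictions in three steps.
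\begin{enumerate}
\item In \S\ref{SsFree} we show that the span of products of linear waves with a given total frequency does not depend on that frequency.
\item In \S\ref{SsPoles} we take residues to separate the subtrees attached to the root.
\item In \S\ref{SsClose} we sum over the poles to obtain products and the heat flow.
\end{enumerate}

\subsection{Products of linear waves}\label{SsFree}

For $\rho\in\C$, let $\cB_\rho\subset C(X)$ be the closed complex span of all products
\[
  \prod_{i\in B}\psi^{-1}R(\lambda_0+\sigma_i)f_i,\qquad f_i\in\cD,\quad \lambda_0+\sigma_i\notin\Sigma,\quad \sigma_B=\rho,
\]
where $B$ is any nonempty finite set. Clearly $\cB_\rho\cB_{\rho'}\subset\cB_{\rho+\rho'}$.

\begin{lemma}\label{LemmaFree}
For every $\rho$ we have $1\in\cB_\rho$. Consequently $\cB_\rho=\cB$ is independent of $\rho$.
\end{lemma}

\begin{proof}
Let $E(\sigma)=\psi^{-1}R(\lambda_0+\sigma)f_0$. Then $E(0)=1$, so $\cB_0$ is a closed algebra with unit. By the Weierstrass theorem, it contains the inverse and the square root of each of its strictly positive elements. Since $R$ is even in $\lambda$,
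\[
  E(\sigma)=E(-2\lambda_0-\sigma)\in\cB_\sigma\cap\cB_{-2\lambda_0-\sigma}.
\]
In particular $1\in\cB_{-2\lambda_0}$. Hence the positive function $E(2\lambda_0)\in\cB_{2\lambda_0}$ also lies in $\cB_0$. Multiplying it by its inverse, we find $1\in\cB_{2\lambda_0}$. For $\sigma>0$ it follows that
\[
  E(\sigma)^2\in\cB_\sigma\,\cB_{-2\lambda_0-\sigma}\,\cB_{2\lambda_0}\subset\cB_0,
\]
and so $E(\sigma)\in\cB_0$. By analyticity this remains true for complex $\sigma$ near $0$. For such $\sigma$ we have $\|E(\sigma)-1\|_\infty<1$, so $E(\sigma)$ is invertible in $\cB_0$, and $1\in\cB_\sigma$. Every $\rho$ is a sum of such small numbers, so $1\in\cB_\rho$. Finally, $\cB_\rho=\cB_\rho\cdot1\subset\cB_{\rho'}$ for all $\rho,\rho'$.
\end{proof}

\subsection{Factorization at the poles}\label{SsPoles}

For $j\geq1$ and $\lambda\in\ii\R$, let $\cZ_j(\lambda)\subset L^\infty(X)$ be the weak-$*$ closed complex span of all $Z_{j,S}(\sigma)$. Here $S\neq\emptyset$ and the sources $f_i$ are arbitrary, and $\sigma$ ranges over the regular points of the hyperplane $\{\lambda_{j,S}=\lambda\}$.

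Regular points are dense in this hyperplane. Indeed, $\lambda_{j',S'}$ is nonconstant on it unless $S'=\emptyset$ or $S'=S$. In these two cases its real part is $\lambda_0+j'\delta$ or $(j'-j)\delta$, which is not zero for $j'<j$. Since $Z_{1,S}=(p)_{|S|}\prod_{i\in S}W_i$, Lemma~\ref{LemmaFree} gives
\begin{equation}\label{EqZ1}
  \cB\subset\cZ_1(\lambda)\quad\text{for all }\lambda\in\ii\R.
\end{equation}

For an eigenvalue $\omega^2$, define
\[
  K_\omega\phi=\psi^{-1}\Pi_\omega(\psi\beta\phi).
\]
This operator has finite rank and is weak-$*$ continuous on $L^\infty(X)$.

\begin{lemma}\label{LemmaPoles}
Let $q\in\{1,2\}$. For $1\leq k\leq q$, let $\omega_k^2$ be an eigenvalue and let $\phi_k\in\cZ_{j_k}(\ii\omega_k)$. Put $j=1+\sum_kj_k$. Then
\[
  \prod_{k=1}^qK_{\omega_k}\phi_k\in\cZ_j(\lambda)\quad\text{for every }\lambda\in\ii\R.
\]
\end{lemma}

\begin{proof}
Take disjoint nonempty sets $B,S_1,\dots,S_q$, which we call blocks, with union $S$ and with arbitrary sources $f_i$. Consider the affine space
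\[
  H=\{\sigma\in\C^S:\lambda_{j,S}=\lambda,\ \lambda_{j_k,S_k}=\ii\omega_k\text{ for }1\leq k\leq q\}.
\]
On $H$ the sum of the $\sigma_i$ over each block is fixed, and there are no other constraints. The real parts of these sums are
\[
  \Re\sigma_{S_k}=-\lambda_0-j_k\delta,\qquad \Re\sigma_B=(q-1)\lambda_0-\delta.
\]

We claim that at a generic point of $H$, the only pairs $(j',S')$ with $j'<j$ and $\lambda_{j',S'}\in\Sigma$ are the pairs $(j_k,S_k)$. If $S'$ is not a union of blocks, then $\lambda_{j',S'}$ is nonconstant on $H$ and generically avoids $\Sigma$. Otherwise, let $S'$ contain $q'$ of the blocks $S_k$, and put $e=1$ if $B\subset S'$ and $e=0$ if not. Then
\[
  \Re\lambda_{j',S'}=\lambda_0\bigl(c+l(p-1)\bigr),\qquad c=1-q'+e(q-1),\qquad l=j'-e-\sum_{S_k\subset S'}j_k.
\]
There are three cases.
\begin{itemize}
\item If $c=\pm1$, the real part is nonzero because $1/(p-1)$ is not an integer.
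\item If $c=2$, then $S'=B$ and $l\geq-1$. The real part is nonzero because $p\neq3$.
\item If $c=0$, then $S'=S_k$ for some $k$, or $S'=S$. The real part vanishes only for $j'=j_k$, or $j'=j$, respectively.
\end{itemize}
Since $\Sigma\subset\ii\R$, this proves the claim.

Let $\sigma$ tend to a generic point of $H$ through regular points of $\{\lambda_{j,S}=\lambda\}$, and consider
\begin{equation}\label{EqResidue}
  \prod_{k=1}^q\bigl(\lambda_{j_k,S_k}^2+\omega_k^2\bigr)\cdot Z_{j,S}(\sigma)\in\cZ_j(\lambda).
\end{equation}
Each label $(j_k,S_k)$ occurs at most once in a tree, and all other resolvents stay bounded. Hence a tree contributes to the limit only if it contains all $q$ of these labels. The corresponding subtrees are disjoint and use $j-1$ vertices. So they are attached directly to the root, and the other inputs of the root are exactly the legs in $B$. The sum of all such trees is
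\[
  (p)_{|B|+q}\prod_{i\in B}W_i\prod_{k=1}^qw_{j_k,S_k}.
\]
By \eqref{EqRec} and Lemma~\ref{LemmaLin}(2), the uniform limit of \eqref{EqResidue} is therefore a nonzero multiple of
\[
  \prod_{i\in B}W_i\prod_{k=1}^qK_{\omega_k}Z_{j_k,S_k}.
\]
Thus this function lies in $\cZ_j(\lambda)$. By continuity the same holds at every point of $H$ at which the $W_i$ are defined and $\sigma|_{S_k}$ is regular for $(j_k,S_k)$.

The data in the different blocks can be chosen independently, and the expression is separately weak-$*$ continuous in its $q+1$ arguments. We may therefore pass to closed spans in one argument at a time. By Lemma~\ref{LemmaFree} the first factor can be replaced by $1$, and each $Z_{j_k,S_k}$ can be replaced by $\phi_k$.
\end{proof}

\subsection{Proof of Proposition~\ref{PropAlg}}\label{SsClose}

Let $\cT$ be the weak-$*$ closed span of the spaces $\bigcap_{\lambda\in\ii\R}\cZ_j(\lambda)$, $j\geq1$. By \eqref{EqZ1}, $\cB\subset\cT$. By Lemma~\ref{LemmaPoles} and separate weak-$*$ continuity, $\cT$ contains $K_\omega\phi$ and $(K_\omega\phi)(K_{\omega'}\phi')$ whenever $\phi,\phi'\in\cT$. By \eqref{EqTreeId},
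\begin{equation}\label{EqTAnn}
  \ell\bigl(R(\lambda)(\psi\beta\phi)\bigr)=0,\qquad\phi\in\cT.
\end{equation}
This holds first for $\lambda\in\ii\R\setminus\Sigma$, and then for all $\lambda\notin\Sigma$ by analyticity.

For $s>0$, the series
\[
  K^s\phi:=\psi^{-1}e^{-sL}(\psi\beta\phi)=\sum_\omega e^{-s\omega^2}K_\omega\phi
\]
converges uniformly by Lemma~\ref{LemmaLin}(1). Hence
\begin{equation}\label{EqKs}
  K^s\phi\in\cT,\qquad (K^s\phi)(K^s\phi')\in\cT\qquad\text{for }\phi,\phi'\in\cT.
\end{equation}
As $s\to0$, the functions $K^s\phi$ stay bounded and converge to $\beta\phi$ in $L^2$. It follows that $\beta\phi\in\cT$ and $\beta^2\phi\phi'\in\cT$.

By polynomial approximation, $\phi_\eps=\beta(\beta^2+\eps)^{-1}\phi$ belongs to $\cT$ for $\eps>0$. Since $\beta\neq0$ almost everywhere, $\beta\phi_\eps\to\phi$ boundedly and almost everywhere as $\eps\to0$. Insert $\phi_\eps$ and $\phi'_\eps$ in the statements above and let $\eps\to0$. We find that $\cT$ is an algebra, and that
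\begin{equation}\label{EqPsi}
  \psi^{-1}e^{-sL}(\psi\phi)\in\cT,\qquad \ell\bigl(R(\lambda)(\psi\phi)\bigr)=0\qquad\text{for }\phi\in\cT.
\end{equation}

It remains to remove $\psi$. As $\lambda\to0$, the function $\lambda^2R(\lambda)f_0$ tends to the constant $\mu(N)^{-1}\int f_0$ on $N$ and to $\wt\mu(\wt N)^{-1}\int f_0$ on $\wt N$. Both receivers have integral $1$, so \eqref{EqLinId} gives $\mu(N)=\wt\mu(\wt N)$. The two constants are thus equal. As $\psi^{-1}R(\lambda)f_0\in\cB$, we obtain $\psi^{-1}\in\cT$. By the Weierstrass theorem, all real powers of $\psi$ lie in $\cT$.

Let $\cA$ be the set of real-valued elements of $\cT$. It contains $b=\beta\psi^{1-p}$ and $R(1)f=\psi\cdot\psi^{-1}R(1)f$, which proves (1). Applying \eqref{EqPsi} to $\psi^{-1}\phi$ proves (2), and shows that $\ell(\lambda^2R(\lambda)\phi)=0$ for $\phi\in\cA$. Letting $\lambda\to0$ gives the first identity in (3). If $\phi$ is continuous, then $\lambda^2R(\lambda)\phi\to\phi$ uniformly as $\lambda\to+\infty$, which gives the second. \qed

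\begin{remark}
Proposition~\ref{PropAlg} loses no information. If such an algebra exists, its closure in $L^2$ is invariant under $G$ and under $u\mapsto bF(u)$. It therefore contains $u(t)$ for every solution of \eqref{EqDuhamel}. Approximating $u(t)$ in $H^1$ by $e^{-sL}u(t)$ gives $\ell(u(t))=0$, so the data agree.
\end{remark}

\section{The common quotient and boundary determination}\label{SQuot}

Let $\Lip_1(N)$ be the set of Lipschitz functions $\phi$ with $|\dd\phi|_h\leq1$ almost everywhere, and define
\[
  \dist(x,x')=\sup\{\phi(x)-\phi(x'):\phi\in\Lip_1(N)\}.
\]
This distance is comparable to the distance of a smooth metric. The class $\Lip_1(N)$ is closed under maxima, minima and pointwise limits. Hence, for a nonempty set $O\subset N$, the function $\dist(\cdot,O)$ is the largest element of $\Lip_1(N)$ that vanishes on $O$. Define $\wt\dist$ on $\wt N$ in the same way.

A surjection $\pi$ from $N$ to a metric space $(Y,\dist_Y)$ is a \emph{submetry} if
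\begin{equation}\label{EqSubm}
  \dist(x,\pi^{-1}(y))=\dist_Y(\pi(x),y)\quad\text{for all }x\in N,\ y\in Y.
\end{equation}
A submetry maps open balls onto open balls of the same radius. In particular, it is an open map.

\begin{prop}\label{PropQuotient}
There are a compact metric space $Y$ and submetries $\pi\colon N\to Y$ and $\wt\pi\colon\wt N\to Y$ such that:
\begin{enumerate}
\item $\pi_*\mu=\wt\pi_*\wt\mu=:\mu_Y$ and $\pi_*m=\wt\pi_*\wt m$;
\item $\cA=\{(\phi\circ\pi,\phi\circ\wt\pi):\phi\in L^\infty(Y,\mu_Y)\}$;
\item if $\phi\in L^\infty(Y)$ and $\phi\circ\pi\in H^1(N)$, then $\phi\circ\wt\pi\in H^1(\wt N)$, and $|\dd(\phi\circ\pi)|_h^2$ and $|\dd(\phi\circ\wt\pi)|_{\wt h}^2$ are pullbacks of the same function on $Y$;
\item if $x\in\Gamma$, then $\pi(x)=\wt\pi(x)$, and $x$ is the only preimage of this point under either map.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The space $Y$.} Identify two points of $X$ if all functions in $\cA\cap C(X)$ agree on them. The quotient $Y$ is compact and metrizable, and $\cA\cap C(X)=C(Y)$ by the Stone--Weierstrass theorem. Let $\pi,\wt\pi$ be the restrictions of the quotient map. Proposition~\ref{PropAlg}(3) gives (1). Since $\mu$ and $\wt\mu$ have full support, $\pi(N)=\supp\mu_Y=\wt\pi(\wt N)$, so both maps are onto. Every $\phi\in\cA$ is the bounded $L^2$ limit of the continuous functions $e^{-sL}\phi\in\cA$. As $\cA$ is weak-$*$ closed, this gives (2).

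\emph{Gradients.} Call a function on $N$ \emph{basic} if it agrees almost everywhere with a pullback from $Y$. A continuous basic function is constant on every fiber, because it is the uniform limit of its heat flow. Let $\E$ be the conditional expectation onto the basic functions. It commutes with $e^{-sL}$, since it is the orthogonal projection onto an invariant subspace. Thus $\E$ preserves $H^1$, and $\cE(\phi,v)=\cE(\E\phi,v)$ for basic $v\in H^1$. Similarly, the isometry $U\colon\phi\circ\pi\mapsto\phi\circ\wt\pi$ intertwines the two heat flows. So it preserves $H^1$ and the energy form, as well as products and integrals.

For $A,\phi,v\in H^1\cap L^\infty$, the product rule gives
\begin{equation}\label{EqCarre}
  2\int_NA\,\langle\dd\phi,\dd v\rangle_h\,\dd\mu=\cE(A\phi,v)+\cE(Av,\phi)-\cE(A,\phi v).
\end{equation}
Let $v$ be basic. If $\phi=v$, the right side is unchanged when $A$ is replaced by $\E A$. Hence $|\dd v|_h^2$ is basic. If in addition $A$ is basic, the right side is unchanged when $U$ is applied to all three functions. This proves (3), and the same holds with the two systems exchanged.

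For basic $A$ and $v$, the right side of \eqref{EqCarre} is also unchanged when $\phi$ is replaced by $\E\phi$. Thus $\E\langle\dd\phi,\dd v\rangle_h=\langle\dd\E\phi,\dd v\rangle_h$. Taking $v=\E\phi$, we get $|\dd v|_h^2\leq|\dd v|_h\,\E|\dd\phi|_h$. In particular $\E$ preserves $\Lip_1(N)$.

\emph{The submetry property.} Let $O\subset N$ be the preimage of a nonempty open subset of $Y$, and let $\phi=\dist(\cdot,O)$. Then $\E\phi$ lies in $\Lip_1(N)$ and vanishes on $O$, so $\E\phi\leq\phi$. The two functions have the same integral, so they are equal. Hence $\phi$ is constant on fibers. Shrinking $O$ to a fiber, we see that $\dist(\cdot,\pi^{-1}(y))$ is constant on fibers for every $y\in Y$. Define
\[
  \dist_Y(y,y')=\sup\{\phi(y)-\phi(y'):\phi\in C(Y),\ \phi\circ\pi\in\Lip_1(N)\}.
\]
The inequality $\geq$ in \eqref{EqSubm} is immediate. The reverse inequality holds because $\dist(\cdot,\pi^{-1}(y))$ is one of the competitors. It follows that $\dist_Y$ is a metric inducing the topology of $Y$. By (3), using $\wt\pi$ in the definition gives the same $\dist_Y$. So $\wt\pi$ is a submetry too.

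\emph{The boundary.} Let $x\in\Gamma$, and choose nonnegative, nonzero $f_k\in\cD$ whose supports shrink to $x$. The function $R(1)f_k$ descends to $Y$. Let $y_k$ be a point where it is maximal. By Lemma~\ref{LemmaLin}(3), both $\pi^{-1}(y_k)$ and $\wt\pi^{-1}(y_k)$ lie in $\supp f_k$. Hence $y_k\to\pi(x)=\wt\pi(x)$. If $\pi(x')=\pi(x)$, then \eqref{EqSubm} gives $\dist(x',\pi^{-1}(y_k))\to0$, so $x'=x$. The same argument applies to $\wt\pi$.
\end{proof}

\section{Interior determination}\label{SInt}

We now prove Theorem~\ref{ThmMain}. In \S\S\ref{SsSmall}--\ref{SsPi} we show that $\pi$ is injective under hypothesis (i) or (ii). In \S\ref{SsSecond} we deduce that $\wt\pi$ is injective, with no hypothesis on $\wt g$, and conclude.

Write $x\sim x'$ if $\pi(x)=\pi(x')$, and let $P\subset N$ be the set of points that are alone in their fibers. The set $P$ contains $\Gamma$, and it is closed because $\pi$ is open. When the fiber of $x$ lies in a given chart, put
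\[
  D(x)=\max\{|x-x'|:x'\sim x\},
\]
where $|\cdot|$ is the Euclidean norm of the chart.

We say that $h$ is \emph{$\eta$-Euclidean} on an open coordinate set $V\subset N^{\rm int}$ if $(1-\eta)|v|\leq|v|_h\leq(1+\eta)|v|$ almost everywhere in $V$. In that case
\begin{equation}\label{EqCompare}
  (1-\eta)|x-y|\leq\dist(x,y)\leq(1+\eta)|x-y|
\end{equation}
whenever the closed ball $\overline B(x,|x-y|)$ lies in $V$. For the lower bound, use the test function $(1-\eta)(|x-y|-|x-\cdot|)_+$. The upper bound only requires that the segment $[x,y]$ lie in $V$.

\subsection{Small fibers are points}\label{SsSmall}

\begin{lemma}\label{LemmaBall}
Let $\eta\leq1/40$. Suppose that $h$ is $\eta$-Euclidean on $B(z,r)$ and that $D\leq r/100$ on $B(z,r/2)$. Then $B(z,r/4)\subset P$.
\end{lemma}

\begin{proof}
Suppose that $D\leq\eps\leq r/100$ on $B(z,r')$, where $r'\leq r/2$. We show that $D\leq\eps/2$ on $B(z,r'-4\eps)$. Iterating this costs at most $8r/100$ in radius, which proves the lemma.

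Let $x\in B(z,r'-4\eps)$, and let $x'\sim x$ with $x'\neq x$. Put $v=(x-x')/|x-x'|$ and $y=x+4\eps v$. Every $y'\sim y$ satisfies $|y'-y|\leq\eps$, so $|y'-x|\leq5\eps$ and $(y'-x)\cdot v\geq3\eps$. Therefore
\[
  |y'-x'|\geq(y'-x')\cdot\frac{y'-x}{|y'-x|}\geq|y'-x|+\tfrac35|x-x'|.
\]
Choose $y'\sim y$ that is $\dist$-closest to $x'$. The points $x$ and $x'$ have the same distance to the fiber of $y$, so $\dist(x',y')\leq\dist(x,y')$. By \eqref{EqCompare},
\[
  (1-\eta)\bigl(|y'-x|+\tfrac35|x-x'|\bigr)\leq(1+\eta)|y'-x|.
\]
Hence $|x-x'|\leq\frac{50\eta}{3(1-\eta)}\,\eps\leq\eps/2$.
\end{proof}

\subsection{Crossing a hypersurface}

In a chart centered at a point $x_0\in N$, write $H_r=\{|x|<r,\ x_n>0\}$.

\begin{lemma}\label{LemmaHalf}
Let $\eta\leq1/40$. Suppose that $h$ is $\eta$-Euclidean on $H_{r_0}$, that $\{|x|<r_0,\ x_n=0\}\subset P$, and that $H_{r_0}\cup P$ contains a neighborhood of $x_0$ in $N$. Then $D\leq C_n\sqrt\eta\,r$ on $H_r$ for all small $r$, where $C_n$ depends only on $n$.
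\end{lemma}

\begin{proof}
Since $x_0\in P$, all points of a fiber have the same distance to $x_0$. So for small $r$, the fiber of a point of $H_{2r}$ lies in $H_{r_0}\cup P$. A fiber meeting $P$ is a single point, so the fiber in fact lies in $H_{r_0}$.

Submetries of compact spaces lift Lipschitz paths. More precisely, if $c$ is a $\dist$-Lipschitz path and $x'\sim c(0)$, then there is a path $c'$ starting at $x'$, with the same Lipschitz bound, such that $c'(s)\sim c(s)$ for all $s$. To see this, apply \eqref{EqSubm} successively along finer and finer partitions and use the Arzel\`a--Ascoli theorem.

Let $x\in H_r$ and $x'\sim x$, and let $y$ be one of the points $0,re_1,\dots,re_{n-1}$ of $P$. Lift the segment from $x$ to $y$, starting at $x'$. The lift ends at $y$, and before that it stays in $H_{r_0}$. Applying \eqref{EqCompare} locally along both paths, we get
\[
  |x'-y|\leq\frac{1+\eta}{1-\eta}\,|x-y|.
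\]
In particular $x'\in H_{2r}$, and the same argument applies with $x$ and $x'$ exchanged. Thus
\[
  \bigl||x'-y|^2-|x-y|^2\bigr|\leq C\eta r^2.
\]
Subtracting the case $y=0$ from the case $y=re_i$ gives $|x_i'-x_i|\leq C\eta r$ for $i<n$. The case $y=0$ then gives $|x_n'^2-x_n^2|\leq C_n\eta r^2$. Since $x_n$ and $x_n'$ are both positive, $|x_n'-x_n|^2\leq C_n\eta r^2$.
\end{proof}

\subsection{Injectivity of the first quotient map}\label{SsPi}

Fix $\eta\leq1/40$ with $C_n\sqrt\eta\leq1/400$, and set $\eta_n=\eta/2$.

\begin{prop}\label{PropInj}
Under either hypothesis of Theorem~\ref{ThmMain}, the map $\pi$ is injective.
\end{prop}

\begin{proof}
Assume (i), and let $\Delta$ be an open $n$-simplex of the triangulation. At any point of $\overline\Delta$, a linear change of coordinates makes $h_0|_\Delta$ Euclidean at that point. This change can be chosen to preserve a given coordinate half-space. Then $h$ is $\eta$-Euclidean on the nearby part of $\Delta$.

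We first claim that if $P$ contains a nonempty open subset of $\Delta$, then $\overline\Delta\subset P$. Let $\Omega=\Delta\cap\operatorname{int}P$ and suppose that $\Omega\neq\Delta$. Then there is a coordinate ball in $\Omega$ whose boundary contains a point $x_0\in\Delta\setminus\Omega$. Choose a chart at $x_0$ in which this ball becomes $\{x_n<0\}$, normalized as above. By Lemma~\ref{LemmaHalf}, $D\leq r/400$ on $H_r$ for small $r$. On the rest of $B(0,r)$ we have $D=0$. Lemma~\ref{LemmaBall} gives $x_0\in\Omega$, a contradiction. So $\Delta\subset P$, and the claim follows because $P$ is closed.

Next let $x_0$ be a relative interior point of an $(n-1)$-face of $\Delta$. Suppose that either this face lies in $\pa N$ and $x_0\in\Gamma$, or the closed simplex on the other side of the face lies in $P$. Lemma~\ref{LemmaHalf} applies in a chart that flattens the face. Applying Lemma~\ref{LemmaBall} to $B(re_n/2,r/4)\subset H_r$, we find an open subset of $\Delta$ in $P$. Hence $\overline\Delta\subset P$.

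The set $\Gamma$ contains an interior point of some boundary face. Any two $n$-simplices are joined by a chain of simplices with common faces, because $N$ is connected. Thus $P=N$.

Now assume (ii). If $\pi$ is not injective, then some continuous function is not basic, so $\ker\E\neq0$. Since $\E$ commutes with $L$, this kernel contains an eigenfunction $\phi\neq0$, say with eigenvalue $\omega^2$. The functions $R(1)f$ are basic, so
\[
  0=\int_N\phi\,R(1)f\,\dd\mu=(1+\omega^2)^{-1}\int_\Gamma\phi\,f\quad\text{for all }f\in\cD.
\]
Thus $\phi$ has zero Dirichlet and Neumann data on $\Gamma$. Its extension by zero across $\Gamma$ solves an equation $\operatorname{div}(A\nabla\phi)+V\phi=0$, with $A$ uniformly elliptic and $A,V$ real, bounded and measurable. In two dimensions, a solution of such an equation on a connected domain that vanishes on an open set vanishes identically \cite{Ale}. This is a contradiction.
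\end{proof}

\subsection{The second manifold}\label{SsSecond}

By Proposition~\ref{PropInj}, $\pi$ is an isometry. So $\Phi=\pi^{-1}\circ\wt\pi\colon\wt N\to N$ is a submetry with $\Phi_*\wt\mu=\mu$, and $\Phi^{-1}(x)=\{x\}$ for $x\in\Gamma$.

We use the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a \cite{Cer,Vai}; see also \cite[Chapter I]{Ric}. It concerns a continuous open map with discrete fibers between $n$-manifolds without boundary. The \emph{branch set} of such a map is the set where it is not a local homeomorphism. The theorem states that the branch set and its image have topological dimension at most $n-2$.

\begin{lemma}\label{LemmaSecond}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Phi^{-1}(y)$ contains $k$ distinct points. For small $r$, the $\wt\dist$-balls of radius $r$ around them are disjoint, and $\Phi$ maps them into the $\dist$-ball of radius $r$ around $y$. Since $\Phi_*\wt\mu=\mu$, we get $kcr^n\leq Cr^n$, with constants independent of $k$ and $y$. So all fibers are finite.

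Next we show that no point of $\pa\wt N$ is mapped into $N^{\rm int}$. Compose $\Phi$ with the folding map from the double of $\wt N$ onto $\wt N$, and restrict to the preimage of $N^{\rm int}$. The result is an open map with finite fibers between manifolds without boundary. Its branch set contains $\pa\wt N\cap\Phi^{-1}(N^{\rm int})$. This set is open in $\pa\wt N$ and has dimension at most $n-2$, so it is empty.

It follows that $N^{\rm int}\cup\Gamma$ and its preimage under $\Phi$ are both manifolds with boundary exactly $\Gamma$. Double both along $\Gamma$. Then $\Phi$ extends to a proper open map with finite fibers between the doubles, and the target is connected. The image of the branch set is closed and has dimension at most $n-2$. Hence its complement is dense and connected, and it meets $\Gamma$. Over this complement the map is a finite covering. It has one sheet, because points of $\Gamma$ have one preimage.

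Thus a dense set of points of $N$ have exactly one preimage under $\Phi$. If some point had two preimages, then by openness so would all nearby points. Hence $\Phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
A bijective submetry is an isometry. So $\Psi=\Phi^{-1}\colon(N,\dist)\to(\wt N,\wt\dist)$ is an isometry, and in particular it is bi-Lipschitz for smooth reference metrics. Proposition~\ref{PropQuotient} gives
\[
  \Psi|_\Gamma=\mathrm{Id},\qquad \Psi_*\mu=\wt\mu,\qquad \Psi_*m=\wt m.
\]
Since $b\in\cA$, it also gives $\wt b\circ\Psi=b$.

By part (3) of that proposition, $|\dd(\phi\circ\Psi)|_h^2=|\dd\phi|^2_{\wt h}\circ\Psi$ almost everywhere, for every smooth $\phi$ on $\wt N$. Apply this to cut-off coordinate functions and their sums, and use the chain rule. We obtain $\Psi^*\wt h=h$ almost everywhere.

Since $n\geq2$, the formula for $\mu$ in \eqref{EqMu} now gives $\wt\alpha\circ\Psi=\alpha$. Finally, $g=\alpha(-\dd t^2+h)$ and $a=b/\alpha$. Hence $\Psi^*\wt g=g$ and $\Psi^*\wt a=a$, which completes the proof.
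\end{proof}

\end{document}
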